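\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dv}{div}

\title{\bf Lipschitz stability for piecewise linear conductivities by a one-sided energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alessandrini, de Hoop, Gaburro and Sincich proved that a piecewise linear conductivity on a known partition depends in a Lipschitz way on the local Dirichlet-to-Neumann map, with a constant determined by the a-priori data alone. We give a short, self-contained proof which keeps this uniformity. It needs no Green's functions, no regularity theory at the interfaces and no Carleman estimates.
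\end{abstract}

\section{Introduction}

This paper concerns the stable recovery of an isotropic conductivity from electrostatic measurements on part of the boundary. In a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, with conductivity $\gamma$, the potential $u$ obeys
\begin{equation}\label{eq}
\dv(\gamma\nabla u)=0\quad\text{in }\Omega,\qquad \lambda^{-1}\le\gamma\le\lambda .
\end{equation}
The local Dirichlet-to-Neumann (DtoN) map sends a voltage supported in a portion $\Sigma$ of $\partial\Omega$ to the current $\gamma\partial_\nu u$ on $\Sigma$. Finding $\gamma$ from this map is the model problem of impedance tomography and of direct current prospecting.

The question was posed by Calder\'on \cite{C}, and the basic uniqueness theorems are those of \cite{KV,SU,N}. Under smoothness bounds the stability is logarithmic \cite{A}, and in general no better \cite{M}. Alessandrini and Vessella \cite{AV} showed that it becomes Lipschitz for conductivities that are piecewise constant on a known partition; see \cite{BF,GS} for extensions. Alessandrini, de Hoop, Gaburro and Sincich \cite{AdHGS} treated piecewise linear conductivities. Their constant is the same for all domains and partitions with given a-priori data. Their proof finds the asymptotics, at an interface, of the Green's function, its gradient and its mixed second derivatives. It then balances the blow-up of singular solutions against estimates of unique continuation that degenerate at the interface.

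The simplest earlier approach that we know, and the closest to ours, is due to Harrach \cite[Theorem 2.3]{H}. For the Neumann-to-Dirichlet map of a smooth domain, he obtains Lipschitz stability on finite dimensional sets of piecewise analytic conductivities. He combines the monotonicity inequality of \cite{KSS,I}, the continuous differentiability of the forward map, compactness of the set of coefficients, and two theorems from \cite{HU}: the existence of localized potentials (introduced in \cite{G}) and a definiteness property of piecewise analytic functions. His constant depends on the particular domain and partition, so the uniform statement of \cite{AdHGS} is not recovered. The partition is also fixed in the recent anisotropic stability results of C\^arstea \cite{Ca} and Garde \cite{Ga}; the latter transfers energy inequalities from cell to cell. For the Schr\"odinger equation, R\"uland and Sincich \cite{RSi} reproved Lipschitz stability by means of the quantitative Runge approximation of \cite{RSa}.

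Here we derive the full theorem of \cite{AdHGS} from a single \emph{one-sided estimate}. Let $\kappa$ be the normalized difference of two conductivities. If the normalized difference of the data is small, and $\kappa$ has almost one sign along a tube entering through $\Sigma$, then $\kappa$ is small at the tip of the tube. We apply this twice at each interface. A linear function has one sign near any point where it is not small, and this controls $\kappa$ on the interface. A linear function that is small on the interface has almost one sign on either side of it, and this controls the normal derivative.

Thus no blow-up rate is computed. Nor do we construct localized potentials or Runge approximations, or differentiate the forward map. Apart from textbook facts on Hilbert and Sobolev spaces, the only result we use is the interior analyticity of solutions when the coefficient is linear. One local statement, on a single ball, is proved by contradiction; Remark \ref{explicit} explains how to make it effective.

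Several ingredients are borrowed. The augmented domain and the iteration of moduli along a chain of subdomains come from \cite{AV}, and treating interface values before normal derivatives follows \cite{AdHGS}. The use of monotonicity for Lipschitz stability follows \cite{HM,H}. The duality with unique continuation goes back to Lax \cite{La} and Malgrange, and it underlies both \cite{G} and \cite{RSa}. Chains of balls are standard, see \cite{ARRV}. Our contribution is the uniform one-sided estimate, its direct proof, and the reduction of the theorem to two applications of it.

Section \ref{sec2} gives the hypotheses and the theorem. Section \ref{sec3} states three auxiliary results and deduces the theorem from them. They are proved in Section \ref{sec4}.

\section{Main Result}\label{sec2}

\subsection{Notation and definitions}

We write $x=(x',x_n)\in\mathbb R^{n-1}\times\mathbb R$ and denote the coordinate vectors by $e_1,\dots,e_n$. The open ball with centre $x$ and radius $r$ is $B_r(x)$, and we put $B_r=B_r(0)$ and $Q_r=\{|x'|<r,\ |x_n|<r\}$. Functions are real valued, and linear functions may have a constant term.

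\begin{definition}\label{lip}
A domain $D$ has boundary of Lipschitz class with constants $r_0,L$ if each $P\in\partial D$ is the origin of Cartesian coordinates in which
\[
D\cap Q_{r_0}=\{x\in Q_{r_0}:x_n>\varphi(x')\},
\]
where $\varphi(0)=0$ and $\varphi$ has Lipschitz constant at most $L$.
\end{definition}

\begin{definition}
Let $\Omega$ be a bounded Lipschitz domain and let $\Sigma\subset\partial\Omega$ be relatively open. We give $H^{1/2}(\partial\Omega)$ the trace norm $\|g\|_{1/2}=\inf\{\|v\|_{H^1(\Omega)}:v|_{\partial\Omega}=g\}$, and call $H^{1/2}_{co}(\Sigma)$ the subspace of functions with support in $\Sigma$. The local DtoN map $\Lambda^\Sigma_\gamma$ acts from $H^{1/2}_{co}(\Sigma)$ to its dual by
\[
\langle\Lambda_\gamma^\Sigma g,f\rangle=\int_\Omega\gamma\nabla u\cdot\nabla v .
\]
Here $u\in H^1(\Omega)$ solves \eqref{eq} with trace $g$, and $v\in H^1(\Omega)$ has trace $f$. The operator norm is written $\|\cdot\|_*$.
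\end{definition}

The Dirichlet principle states that
\begin{equation}\label{dirichlet}
\langle\Lambda^\Sigma_\gamma g,g\rangle=\min\Big\{\int_\Omega\gamma|\nabla v|^2:\ v\in H^1(\Omega),\ v|_{\partial\Omega}=g\Big\}.
\end{equation}

\subsection{Assumptions}

\subsubsection{Assumptions about the domain $\Omega$}\label{dom}

\begin{enumerate}
\item $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded Lipschitz domain with $|\Omega|\le Nr_0^n$, and $\Sigma\subset\partial\Omega$ is relatively open.
\item $\overline\Omega=\bigcup_{j=1}^N\overline{D_j}$, where the $D_j\subset\Omega$ are disjoint connected open sets with boundaries of Lipschitz class with constants $r_0,L$.
\item For every $i$ there is a chain $D_{j_1}=D_1,\dots,D_{j_K}=D_i$ with the following property, in which $D_{j_0}$ stands for $\mathbb R^n\setminus\overline\Omega$. For $k=1,\dots,K$, some point $P_k$ is the origin of Cartesian coordinates in which
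\begin{equation}\label{flat}
\begin{aligned}
D_{j_k}\cap Q_{r_0/3}&=Q_{r_0/3}\cap\{x_n>0\},\\
D_{j_{k-1}}\cap Q_{r_0/3}&=Q_{r_0/3}\cap\{x_n<0\}.
\end{aligned}
\end{equation}
The flat portion $\Sigma_k=Q_{r_0/3}\cap\{x_n=0\}$ lies in $\Sigma$ if $k=1$, and in $\Omega$ if $k\ge2$.
\end{enumerate}

\subsubsection{A-priori information on the conductivity $\gamma$}

The admissible conductivities are those of the form
\begin{equation}\label{cond}
\gamma=\sum_{j=1}^N\gamma_j\chi_{D_j},\qquad \gamma_j(x)=a_j+A_j\cdot x,\qquad \lambda^{-1}\le\gamma_j\le\lambda\ \text{ in }D_j .
\end{equation}
The \emph{a-priori data} are $n,N,r_0,L$ and $\lambda$.

\begin{theorem}[\cite{AdHGS}]\label{main}
Let $\Omega$, $\Sigma$, $D_1,\dots,D_N$ be as in Section \ref{dom}. Let $\gamma^{(1)},\gamma^{(2)}$ satisfy \eqref{cond}, and let $\Lambda_1,\Lambda_2$ be their local DtoN maps on $\Sigma$. Then
\[
\|\gamma^{(1)}-\gamma^{(2)}\|_{L^\infty(\Omega)}\le C\|\Lambda_1-\Lambda_2\|_*,
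\]
with $C$ determined by the a-priori data alone.
\end{theorem}

\begin{remark}
In \cite{AdHGS} the $D_j$ are also required to be polyhedra, and each $\gamma_j$ to satisfy the ellipticity bounds in all of $\Omega$. We need neither condition.
\end{remark}

\section{Proof of the main result}\label{sec3}

We may suppose that $E=\|\gamma^{(1)}-\gamma^{(2)}\|_{L^\infty(\Omega)}>0$. Put
\[
\kappa=\frac{\gamma^{(1)}-\gamma^{(2)}}{E},\qquad \varepsilon=\frac{\|\Lambda_1-\Lambda_2\|_*}{E}.
\]
We must bound $\varepsilon$ from below. We shall show that a very small $\varepsilon$ makes $\kappa$ small in one subdomain after another, which contradicts $\|\kappa\|_{L^\infty(\Omega)}=1$.

A \emph{modulus} is a nondecreasing function $\omega$ on $(0,\infty)$ such that $\omega(t)\ge t$ and $\omega(t)\to0$ as $t\to0$. Its $j$-fold iterate $\omega^{(j)}$ is again a modulus. Constants and moduli depend only on the a-priori data, unless a further dependence is indicated.

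\subsection{The one-sided estimate}

Choose a chain ending at a subdomain where $\sup|\kappa|=1$. After deleting loops and relabelling, it is $D_1,\dots,D_K$ with $K\le N$. Let $\kappa_k$ be the linear function on $\mathbb R^n$ that agrees with $\kappa$ in $D_k$. By \eqref{flat}, $D_k$ contains a ball of radius $r_0/6$, so
\begin{equation}\label{grad}
|\nabla\kappa_k|\le 6/r_0,\qquad |\nabla\gamma_k^{(i)}|\le3\lambda/r_0 .
\end{equation}
Set
\[
\rho=\frac{r_0}{20\lambda^2(1+L)^2},\qquad \Omega_0=\Omega\cup B_{3\rho}(P_1),\qquad D_0=B_{3\rho}(P_1)\setminus\overline\Omega .
\]
Extend both conductivities to $D_0$ by $\gamma_0^{(i)}=1$, so that $\kappa=0$ there. By \eqref{grad} and the choice of $\rho$,
\begin{equation}\label{ell}
(2\lambda)^{-1}\le\gamma^{(i)}_{k-1},\,\gamma^{(i)}_k\le2\lambda\quad\text{in }B_{3\rho}(P_k),\qquad k=1,\dots,K .
\end{equation}
Write $D_k^\rho=\{x:B_\rho(x)\subset D_k\}$. We need two standard geometric facts.

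\begin{lemma}\label{geo}
{\rm(a)} Let $G$ be a path connected set with $B_r(x)\subset\Omega_0$ for all $x\in G$. Then any two points of $G$ are the ends of a sequence in $G$ with at most $Cr^{-n}$ terms and with steps of length at most $r$.

{\rm(b)} For $k=1,\dots,K$, the set $D_k^\rho$ is path connected and $\operatorname{diam}D_k\le C$.
\end{lemma}

\begin{definition}
Let $0<h\le\rho$ and let $\Gamma$ be a path from $x_0$ to $y$. We call $V=\bigcup_{x\in\Gamma}B_h(x)$ a tube of radius $h$ with tip $y$ if
\begin{itemize}
\item $B_h(x_0)\subset D_0$, and $B_h(y)$ lies in one of $D_1,\dots,D_K$;
\item each $B_h(x)$, $x\in\Gamma$, lies in one of the sets $D_k$ or $B_{3\rho}(P_k)$, $1\le k\le K$.
\end{itemize}
\end{definition}

\begin{theorem}[One-sided estimate]\label{one}
For each $h\in(0,\rho]$ there is a modulus $\omega_h$ with the following property. Let $V$ be a tube of radius $h$ with tip $y$, and let $\delta>0$. If $\varepsilon\le\delta$, and if one of the functions $\kappa$, $-\kappa$ is at least $-\delta$ almost everywhere in $V$, then
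\[
|\kappa(y)|\le\omega_h(\delta).
\]
\end{theorem}

\subsection{Quantitative unique continuation}

Unique continuation enters the proof of Theorem \ref{one} only through the following local statement, which does not involve $\Omega$ or its partition.

\begin{proposition}\label{three}
For each $r>0$ there is a modulus $\eta_r$, depending only on $n,\lambda,r$, with the following property. Let $\gamma^\pm$ be linear functions with $(2\lambda)^{-1}\le\gamma^\pm\le2\lambda$ in $B_{3r}$. Let $\gamma$ equal $\gamma^+$ on one side of a hyperplane and $\gamma^-$ on the other. If $\dv(\gamma\nabla w)=\dv F$ in $B_{3r}$ and
\[
\|w\|_{H^1(B_{3r})}\le1,\qquad \|w\|_{L^2(B_r)}\le t,\qquad \|F\|_{L^2(B_{3r})}\le t,
\]
then $\|w\|_{L^2(B_{2r})}\le\eta_r(t)$.
\end{proposition}

\subsection{Lipschitz stability}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that there is a modulus $\omega$ such that, for $1\le k\le K$ and $\delta>0$, the conditions
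\begin{equation}\label{hyp}
\varepsilon\le\delta,\qquad |\kappa|\le\delta\quad\text{in }D_0\cup\dots\cup D_{k-1}
\end{equation}
imply $|\kappa|\le\omega(\delta)$ in $D_k$.

The theorem follows from the claim. Fix $t>0$ with $\omega^{(N)}(t)<1$. If $\varepsilon\le t$, then, since $\kappa=0$ in $D_0$, applying the claim $K$ times gives
\[
1=\sup_{D_K}|\kappa|\le\omega^{(K)}(t)\le\omega^{(N)}(t)<1 .
\]
Hence $\varepsilon>t$, that is, $E<t^{-1}\|\Lambda_1-\Lambda_2\|_*$.

To prove the claim, assume \eqref{hyp} and use the coordinates \eqref{flat} at $P_k$. Given $p=(p',0)$ with $|p|\le\rho$, and $0<h\le\rho$, we form a path as follows. It crosses $\Sigma_1,\dots,\Sigma_{k-1}$ in turn, along the normal segments of length $2\rho$ centred at $P_1,\dots,P_{k-1}$. It ends with the segment from $p-\rho e_n\in D^\rho_{k-1}$ to $p+he_n$. Consecutive segments are joined inside $D_1^\rho,\dots,D^\rho_{k-1}$, by Lemma \ref{geo}(b). (For $k=1$ there is only the last segment.) This path defines a tube $V(p,h)$ of radius $h$ with tip $p+he_n$, and up to a null set
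\begin{equation}\label{tube}
V(p,h)\subset D_0\cup\dots\cup D_{k-1}\cup\big(B_{2h}(p)\cap\{x_n>0\}\big).
\end{equation}
The half ball on the right lies in $D_k$.

\emph{Values on the interface.} If $\kappa_k$ has a zero in $B_{2h}(p)$, then $|\kappa_k(p)|\le12h/r_0$ by \eqref{grad}. Otherwise $\kappa_k$ has one sign in that ball. Then Theorem \ref{one} applies to $V(p,h)$, by \eqref{hyp} and \eqref{tube}, and gives $|\kappa_k(p)|\le 6h/r_0+\omega_h(\delta)$. As $h$ is arbitrary,
\begin{equation}\label{sigma}
|\kappa_k(p',0)|\le\sigma(\delta):=\inf_{0<h\le\rho}\Big(\frac{12h}{r_0}+\omega_h(\delta)\Big)\qquad\text{for }|p'|\le\rho .
\end{equation}
The function $\sigma$ is a modulus, because $\limsup_{\delta\to0}\sigma(\delta)\le12h/r_0$ for every $h$.

\emph{The normal direction.} In $B_\rho\cap\{x_n>0\}$ write
\[
\kappa_k(x)=\kappa_k(x',0)+x_n\,\partial_n\kappa_k .
\]
The first term is at most $\sigma(\delta)$ in absolute value, and the second does not change sign. So Theorem \ref{one} applies to $V(0,\rho/2)$ with $\sigma(\delta)$ in place of $\delta$, and gives
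\[
|\kappa_k(\tfrac\rho2e_n)|\le\omega_{\rho/2}(\sigma(\delta)).
\]
By \eqref{sigma}, the same bound holds at $0,\frac\rho2e_1,\dots,\frac\rho2e_{n-1}$. Since $\kappa_k$ is linear and $\operatorname{diam}D_k\le C$, the claim follows with $\omega=C\,\omega_{\rho/2}\circ\sigma$.
\end{proof}

\section{Proofs of Theorem \ref{one}, Proposition \ref{three} and Lemma \ref{geo}}\label{sec4}

\subsection{Energy and duality}

\begin{proof}[Proof of Theorem \ref{one}]
In this proof constants may also depend on $h$. Since $|\kappa|\le1$, we may assume $\delta\le1$. Exchanging the conductivities if necessary, we may assume $\kappa\ge-\delta$ in $V$. Put
\[
\gamma=\gamma^{(1)},\qquad r=h/7,\qquad B=B_r(y),\qquad m=\kappa(y)+\delta\in[0,2].
\]
It suffices to estimate $m$.

Give $H^1_0(\Omega_0)$ the scalar product $\int_{\Omega_0}\gamma\nabla u\cdot\nabla v$. As $|\Omega_0|\le C$, Poincar\'e's inequality gives $\|v\|_{H^1(\Omega_0)}\le C\|\nabla v\|_{L^2(\Omega_0)}$ on this space. Extension by zero makes $H^1_0(\Omega)$ a closed subspace. Its orthogonal complement $\mathcal S$ consists of the functions in $H_0^1(\Omega_0)$ that solve \eqref{eq} in $\Omega$.

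\emph{Step 1: an energy inequality.} Let $u\in\mathcal S$. Its trace $g$ on $\partial\Omega$ is supported in $\partial\Omega\cap\overline{B_{3\rho}(P_1)}\subset\Sigma$, and $\|g\|_{1/2}\le C\|\nabla u\|_{L^2(\Omega_0)}$. We have $\langle\Lambda_1g,g\rangle=\int_\Omega\gamma^{(1)}|\nabla u|^2$, while $\langle\Lambda_2g,g\rangle\le\int_\Omega\gamma^{(2)}|\nabla u|^2$ by \eqref{dirichlet}. Therefore
\[
\int_{\Omega_0}\kappa|\nabla u|^2\le\frac1E\langle(\Lambda_1-\Lambda_2)g,g\rangle\le C\delta\int_{\Omega_0}|\nabla u|^2 .
\]
The function $\kappa+\delta$ is nonnegative in $V$ and at least $-1$ elsewhere. Being linear and nonnegative in $B_{7r}(y)$, it is at least $m/2$ in $B$. Hence
\begin{equation}\label{energy}
m\int_B|\nabla u|^2\le C\int_{\Omega_0}\mu|\nabla u|^2\qquad\text{for all }u\in\mathcal S,
\end{equation}
where $\mu=\delta$ in $V$ and $\mu=1$ in $\Omega_0\setminus V$.

\emph{Step 2: duality.} Since $n\ge2$, there is a vector $\xi$ with $|\xi|^2=m$ and $\xi\cdot\nabla\gamma(y)=0$. By \eqref{energy}, the functional $v\mapsto\int_B\xi\cdot\nabla v$ has norm at most $C$ on $\mathcal S$ with respect to the scalar product $\int_{\Omega_0}\mu\nabla u\cdot\nabla v$. Let $u\in\mathcal S$ be its Riesz representative for this product, so that $\int_{\Omega_0}\mu|\nabla u|^2\le C$. Put $F=\mu\nabla u$, and define $w\in H^1_0(\Omega_0)$ by
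\begin{equation}\label{w}
\int_{\Omega_0}\gamma\nabla w\cdot\nabla v=\int_{\Omega_0}F\cdot\nabla v-\int_B\xi\cdot\nabla v\qquad\text{for all }v\in H^1_0(\Omega_0).
\end{equation}
We have $\int_{\Omega_0}\mu^{-1}|F|^2\le C$ and $\mu\le1$. So, for a constant $C_1\ge1$,
\begin{equation}\label{bounds}
\|w\|_{H^1(\Omega_0)}\le C_1,\qquad \|F\|_{L^2(V)}\le C_1\sqrt\delta .
\end{equation}
By the choice of $u$, the right side of \eqref{w} vanishes for $v\in\mathcal S$. Thus $w\in\mathcal S^\perp=H^1_0(\Omega)$, and in particular $w=0$ in $D_0$.

\emph{Step 3: $w$ is small around $B$.} Follow the path $\Gamma$ of the tube from $x_0$ until it first meets the sphere $\partial B_{4r}(y)$. Let $G$ be the union of this arc and the sphere; it is path connected. For $x\in G$, the ball $B_{3r}(x)$ is disjoint from $B$ and lies in one of the balls that form $V$. In it $\dv(\gamma\nabla w)=\dv F$. By \eqref{cond}, \eqref{ell} and \eqref{bounds}, Proposition \ref{three} applies there to $w/C_1$ and $F/C_1$.

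By Lemma \ref{geo}(a), each $x\in G$ is reached by a sequence $x_0,x_1,\dots$ in $G$ with at most $J$ terms and with $B_r(x_{i+1})\subset B_{2r}(x_i)$. Here $J$ depends only on $h$ and the a-priori data. Starting from $w=0$ in $B_r(x_0)$ and iterating the proposition, we obtain $\|w\|_{L^2(B_r(x))}\le C_1\eta_r^{(J)}(\sqrt\delta)$. The shell $A=\{x:\frac72r\le|x-y|\le\frac92r\}$ is covered by a number of these balls that depends only on $n$. Therefore
\begin{equation}\label{shell}
\|w\|_{L^2(A)}\le C\eta_r^{(J)}(\sqrt\delta).
\end{equation}

\emph{Step 4: a linear test function.} Take $\zeta\in C_0^\infty(B_{9r/2}(y))$ with $\zeta=1$ in $B_{7r/2}(y)$ and $\|\zeta\|_{C^2}\le C$. Let $v(x)=\zeta(x)\,\xi\cdot(x-y)$. The coefficient $\gamma$ is linear in $B_{7r}(y)$, and in $B_{7r/2}(y)$ we have $\dv(\gamma\nabla v)=\nabla\gamma\cdot\xi=0$. So $\dv(\gamma\nabla v)$ is supported in $A$ and bounded by $C$. Inserting $v$ in \eqref{w}, and using \eqref{bounds} and \eqref{shell}, we find
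\[
m|B|=\int_B\xi\cdot\nabla v=\int_VF\cdot\nabla v+\int_Aw\,\dv(\gamma\nabla v)\le C\eta_r^{(J)}(\sqrt\delta).
\]
Since $|\kappa(y)|\le m+\delta$, the theorem holds with
\begin{equation}\label{omegah}
\omega_h(\delta)=\delta+C\eta_{h/7}^{(J)}(\sqrt\delta),
\end{equation}
which is a modulus.
\end{proof}

\subsection{Propagation of smallness}

We use the following classical fact: \emph{if $a$ is linear and positive in an open set, then every weak solution of $\dv(a\nabla w)=0$ in that set is real analytic.} It is a case of the analyticity theorem for elliptic equations with analytic coefficients \cite[Theorem 7.5.1]{Ho}.

\begin{proof}[Proof of Proposition \ref{three}]
Let $\eta_r(t)=t+\sup\|w\|_{L^2(B_{2r})}$, where the supremum is over all $\gamma,w,F$ that satisfy the hypotheses. This function is finite and nondecreasing. If it does not tend to $0$ with $t$, there are admissible $\gamma_i,w_i,F_i$ with
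\[
\|w_i\|_{L^2(B_r)}+\|F_i\|_{L^2(B_{3r})}\to0,\qquad \|w_i\|_{L^2(B_{2r})}\ge c>0 .
\]
We can arrange that, in $B_{3r}$, $\gamma_i=\gamma_i^-$ for $x\cdot\nu_i<s_i$ and $\gamma_i=\gamma_i^+$ for $x\cdot\nu_i>s_i$, where $|\nu_i|=1$ and $0\le s_i\le3r$. Along a subsequence, $\nu_i,s_i,\gamma_i^\pm$ converge to limits $\nu,s,\gamma^\pm$. Then $\gamma_i$ converges boundedly and almost everywhere to the corresponding coefficient $\gamma$. By Rellich's theorem we may also assume that $w_i\to w$ weakly in $H^1(B_{3r})$ and strongly in $L^2(B_{3r})$. It follows that
\[
\dv(\gamma\nabla w)=0\ \text{ in }B_{3r},\qquad w=0\ \text{ in }B_r,\qquad \|w\|_{L^2(B_{2r})}\ge c .
\]
The convex set $B_{3r}\cap\{x\cdot\nu<s\}$ meets $B_r$, and $w$ is analytic in it, so $w$ vanishes in it. Consequently $\gamma\nabla w=\gamma^+\nabla w$ almost everywhere in $B_{3r}$, and $\dv(\gamma^+\nabla w)=0$ in the whole ball. Thus $w$ is analytic in $B_{3r}$ and vanishes identically, a contradiction.
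\end{proof}

\begin{remark}\label{explicit}
The modulus $\eta_r$ is the only quantity in the proof of Theorem \ref{main} that is not constructed explicitly. A computable Lipschitz constant is obtained by replacing the argument above with the three ball inequality of C\^arstea and Wang \cite[Theorem 4.1]{CW}. In the setting of Proposition \ref{three} it gives $C>0$ and $\theta\in(0,1)$ such that
\[
\|w\|_{L^2(B_{2r})}\le C\big(\|w\|_{L^2(B_r)}+t\big)^{\theta}\big(\|w\|_{L^2(B_{3r})}+t\big)^{1-\theta}.
\]
One can then take $\eta_r(t)=t+Ct^\theta$ in \eqref{omegah}. Theorem \ref{main} does not depend on this remark.
\end{remark}

\subsection{Chains of balls}

\begin{proof}[Proof of Lemma \ref{geo}]
(a) Sequences with steps of length at most $r$ exist, by subdividing a path. In one with the fewest terms, non-consecutive terms are more than $r$ apart. The balls of radius $r/2$ about every second term are then disjoint subsets of $\Omega_0$, and $|\Omega_0|\le C$.

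(b) Write $D=D_k$ and $\ell=1+L$. In the coordinates of Definition \ref{lip}, the points with $|x|\le9\ell^2\rho$ satisfy $B_\rho(x)\subset Q_{r_0}$. Within this range, $D^\rho$ is preserved by moving in the direction $e_n$, and
\begin{equation}\label{lift}
x_n-\varphi(x')\ge\ell\rho\quad\Longrightarrow\quad x\in D^\rho .
\end{equation}
A point $x\in D\setminus D^\rho$ is within $\rho$ of some $P\in\partial D$, and in the coordinates at $P$ we have $x+\ell\rho e_n\in D^\rho$. So every point of $D$ is within $\ell\rho$ of a point of $D^\rho$.

Join two given points of $D^\rho$ by a sequence in $D$ with steps of length at most $\rho$, and move its terms into $D^\rho$ in this way. It remains to connect points $a,b\in D^\rho$ with $|a-b|\le3\ell\rho$. If the segment $[a,b]$ is not contained in $D^\rho$, it passes within $\rho$ of some $P\in\partial D$. In the coordinates at $P$, its points satisfy $|x|\le4\ell\rho$, and hence $x_n-\varphi(x')\ge-4\ell^2\rho$. By \eqref{lift}, the polygonal path with vertices
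\[
a,\qquad a+5\ell^2\rho e_n,\qquad b+5\ell^2\rho e_n,\qquad b
\]
lies in $D^\rho$. Thus $D^\rho$ is path connected. Part (a) with $r=\rho$ bounds its diameter, and $\operatorname{diam}D\le\operatorname{diam}D^\rho+2\ell\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G. Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988), 153--172.

\bibitem{AdHGS} G. Alessandrini, M. V. de Hoop, R. Gaburro and E. Sincich, Lipschitz stability for the electrostatic inverse boundary value problem with piecewise linear conductivities, \emph{J. Math. Pures Appl.} 107 (2017), 638--664; arXiv:1509.06277.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.

\bibitem{AV} G. Alessandrini and S. Vessella, Lipschitz stability for the inverse conductivity problem, \emph{Adv. in Appl. Math.} 35 (2005), 207--241.

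\bibitem{BF} E. Beretta and E. Francini, Lipschitz stability for the electrical impedance tomography problem: the complex case, \emph{Comm. Partial Differential Equations} 36 (2011), 1723--1749.

\bibitem{C} A. P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{Ca} C. I. C\^arstea, H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems, arXiv:2605.06354.

\bibitem{CW} C. I. C\^arstea and J.-N. Wang, Propagation of smallness for an elliptic PDE with piecewise Lipschitz coefficients, \emph{J. Differential Equations} 268 (2020), 7609--7628; arXiv:1904.04718.

\bibitem{GS} R. Gaburro and E. Sincich, Lipschitz stability for the inverse conductivity problem for a conformal class of anisotropic conductivities, \emph{Inverse Problems} 31 (2015), 015008.

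\bibitem{Ga} H. Garde, Uniqueness, Lipschitz stability, and reconstruction in the piecewise constant anisotropic Calder\'on problem, arXiv:2612.43701.

\bibitem{G} B. Gebauer, Localized potentials in electrical impedance tomography, \emph{Inverse Probl. Imaging} 2 (2008), 251--269.

\bibitem{H} B. Harrach, Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes, \emph{Inverse Problems} 35 (2019), 024005; arXiv:1808.04737.

\bibitem{HM} B. Harrach and H. Meftahi, Global uniqueness and Lipschitz-stability for the inverse Robin transmission problem, \emph{SIAM J. Appl. Math.} 79 (2019), 525--550.

\bibitem{HU} B. Harrach and M. Ullrich, Monotonicity-based shape reconstruction in electrical impedance tomography, \emph{SIAM J. Math. Anal.} 45 (2013), 3382--3403.

\bibitem{Ho} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, Berlin, 1963.

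\bibitem{I} M. Ikehata, Size estimation of inclusion, \emph{J. Inverse Ill-Posed Probl.} 6 (1998), 127--140.

\bibitem{KSS} H. Kang, J. K. Seo and D. Sheen, The inverse conductivity problem with one measurement: stability and estimation of size, \emph{SIAM J. Math. Anal.} 28 (1997), 1389--1405.

\bibitem{KV} R. Kohn and M. Vogelius, Determining conductivity by boundary measurements II. Interior results, \emph{Comm. Pure Appl. Math.} 38 (1985), 643--667.

\bibitem{La} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, \emph{Comm. Pure Appl. Math.} 9 (1956), 747--766.

\bibitem{M} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem{N} A. Nachman, Global uniqueness for a two-dimensional inverse boundary value problem, \emph{Ann. of Math.} 143 (1996), 71--96.

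\bibitem{RSa} A. R\"uland and M. Salo, Quantitative Runge approximation and inverse problems, \emph{Int. Math. Res. Not.} (2019), 6216--6234.

\bibitem{RSi} A. R\"uland and E. Sincich, On Runge approximation and Lipschitz stability for a finite-dimensional Schr\"odinger inverse problem, \emph{Appl. Anal.} 101 (2022), 3655--3666; arXiv:2002.09319.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

\end{thebibliography}
\end{document}
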